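\documentclass[11pt]{amsart}
\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{amscd}

\def\QQ{{\mathbb Q}}
\def\RR{{\mathbb R}}
\def\cP{{\mathcal P}}
\def\cF{{\mathcal F}}
\DeclareMathOperator{\gr}{gr}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Corollary}[Theorem]{Corollary}
\newtheorem{Proposition}[Theorem]{Proposition}

\let\phi=\varphi

\begin{document}

\title{Graded rings of stable extensions along a valuation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
In this paper we give a short proof of the formula of Cutkosky and Vinh for the associated graded rings, along a rational valuation, of a stable extension of two dimensional regular algebraic local rings. We show that the natural map in this formula is surjective for the formal reason that it is injective. The argument makes no use of the dimension or the characteristic, and it also computes the valuation ideals of the larger ring.
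\end{abstract}

\maketitle

\section{Introduction}

Let $K^*/K$ be a finite separable extension of algebraic function fields over a field $k$. Let $\nu^*$ be a valuation of $K^*$ which is trivial on $k$, and let $\nu$ be its restriction to $K$. We write $V_{\nu}$, $m_{\nu}$ and $\Gamma_{\nu}$ for the valuation ring of $\nu$, its maximal ideal and the value group, and likewise for $\nu^*$. Put
$$
e=[\Gamma_{\nu^*}:\Gamma_{\nu}],\qquad f=[V_{\nu^*}/m_{\nu^*}:V_{\nu}/m_{\nu}].
$$

A local ring $R\subset K$ dominated by $\nu$ has valuation ideals
$$
\cP_{\lambda}(R)=\{g\in R\mid \nu(g)\ge\lambda\},\qquad \cP^+_{\lambda}(R)=\{g\in R\mid \nu(g)>\lambda\},
$$
where we allow any $\lambda\in\Gamma_{\nu^*}$. Its associated graded ring along $\nu$ (Teissier \cite{T1}) is the domain
$$
\gr_{\nu}(R)=\bigoplus_{\lambda}\cP_{\lambda}(R)/\cP^+_{\lambda}(R).
$$
The class of a nonzero $g\in R$ in degree $\nu(g)$ is its initial form $[g]$. The values of the nonzero elements of $R$ form the semigroup $S^R(\nu)$. A generating sequence is a sequence in $R$ whose initial forms generate $\gr_{\nu}(R)$ as an algebra over $R/m_R$. The same notation is used for local rings in $K^*$.

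Now let $R$ and $S$ be algebraic local rings of $K$ and $K^*$, with $\nu^*$ dominating $S$ and $S$ dominating $R$. In characteristic zero, blowing up along $\nu^*$ brings $R\rightarrow S$ to a form which Cutkosky and Vinh \cite{CV2} call {\it stable} (Theorem 5.1 \cite{C1}, Theorems 4.8 and 6.1 \cite{CP}). Their definition imposes conditions on $R\rightarrow S$ and on all of its strongly monomial transforms. We need only the conditions on $R\rightarrow S$ itself, which are 1) and 2a)--2c) in the introduction of \cite{CV2}. When $K$ has transcendence degree two and $\nu^*$ is 0-dimensional and rational (that is, $\Gamma_{\nu^*}$ is an ordered subgroup of $\QQ$), they read as follows.
\begin{enumerate}
\item[1)] $R$ and $S$ are regular, with regular parameters $u,v$ and $x,y$ such that
$$
u=\gamma_0x^e,\qquad v=y
$$
for some unit $\gamma_0\in S$.
\item[2)] The class of $\nu^*(x)$ generates $\Gamma_{\nu^*}/\Gamma_{\nu}$.
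\item[3)] The subfields $V_{\nu}/m_{\nu}$ and $S/m_S$ of $V_{\nu^*}/m_{\nu^*}$ are linearly disjoint over $R/m_R$, and their join is $V_{\nu^*}/m_{\nu^*}$.
\end{enumerate}
Our purpose is to give a simple proof of the main theorem of \cite{CV2}.

\begin{Theorem}[Theorem 1.3 \cite{CV2}]\label{TheoremMain}
Let $k$ have characteristic zero, let $K$ have transcendence degree two over $k$, and let $\nu^*$ be rational and 0-dimensional. If $R\rightarrow S$ is stable, then there is an isomorphism of graded rings
$$
\gr_{\nu^*}(S)\cong\left(\gr_{\nu}(R)\otimes_{R/m_R}S/m_S\right)[Z]/(Z^e-[\gamma_0]^{-1}[u]),
$$
and the quotient field of $\gr_{\nu^*}(S)$ has degree $ef$ over that of $\gr_{\nu}(R)$.
\end{Theorem}

For algebraically closed $k$ this is due to Ghezzi, H\`a and Kashcheyeva \cite{GHK}. Ghezzi and Kashcheyeva \cite{GK} treated defectless extensions over algebraically closed fields of positive characteristic. These proofs rest on the construction of generating sequences. So does the proof in \cite{CV2}, which follows the generating sequences of \cite{CV1} through quadratic transforms of $R$ and $S$.

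The closest earlier work is that of Cutkosky \cite{C2}. He gives a much simpler proof, which dispenses with generating sequences. It covers valuations of rational rank one in all dimensions (Theorem 4.2 \cite{C2}) and defectless extensions of two dimensional excellent local rings (Theorem 4.3 \cite{C2}). In \cite{C3} and \cite{C4} he proves that the extension of graded rings becomes finite and free after blowing up, for more general valuations. The method there is to find module generators of $\hat S$ over $\hat R$, or of $S$ over $R$, whose values represent the cosets of $\Gamma_{\nu}$.

Theorem \ref{TheoremMain} says that a natural map $\phi$, from the right hand side to the left, is bijective. Injectivity is a routine consequence of 2) and 3). The substance is surjectivity, since cancellation could produce new initial forms in $S$. Our observation is that surjectivity follows from injectivity. We filter $S$ by the ideals generated by the products $ax^i$ with $a\in R$. The graded ring of this filtration is by construction a quotient of the right hand side, and $\phi$ factors through it. Injectivity of $\phi$ then forces this filtration to be the filtration by valuation ideals. Thus we need no blow ups, completions or module generators, no basis of the residue field extension, and no expansion of the elements of $S$ over $R$.

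The two lemmas which we use are proven in full, but the ideas behind them are known. Lemma \ref{LemmaFilt} is a form of the principle that a map of filtered groups which is injective on graded groups is strict (Chapter III, \S 2.8 \cite{B}). The same principle is at work in Teissier's overweight deformations \cite{T2}. Lemma \ref{LemmaInj} is a graded form of the classical proof that $ef\le[K^*:K]$ (Chapter VI \cite{ZS}; compare Proposition 3.3 \cite{C3} and the end of \cite{CV2}). What we offer is their combination through the auxiliary filtration. We have been able to consult only part of the proof of Theorem 4.2 \cite{C2}, and do not claim that it has no steps in common with ours.

The proof of Theorem \ref{TheoremMain} is in Section \ref{SecMain}. It also gives the following corollary, whose first part contains Corollary 1.4 \cite{CV2}. The comparison of generating sequences, from which the theorem is derived in \cite{CV2}, is here a consequence of it.

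\begin{Corollary}\label{CorMain}
With the assumptions of Theorem \ref{TheoremMain}, we have
$$
S^S(\nu^*)=\bigcup_{i=0}^{e-1}\left(i\nu^*(x)+S^R(\nu)\right)
\quad\mbox{and}\quad
\cP_{\lambda}(S)=\sum_{i=0}^{e-1}x^i\,\cP_{\lambda-i\nu^*(x)}(R)S
$$
for all $\lambda\in\Gamma_{\nu^*}$. If $u,P_1,P_2,\ldots$ is a generating sequence in $R$, then $x,P_1,P_2,\ldots$ is a generating sequence in $S$.
\end{Corollary}

The isomorphism is established in Proposition \ref{PropMain} with no assumption on regularity, dimension or characteristic. Hence it also holds for the stable forms of rational rank one considered in \cite{C2}, in higher dimension and in positive or mixed characteristic. We do use that the valuation has rank one. In higher rank, even an unramified extension can enlarge the semigroup (see \cite{C4}).

\section{The filtration defined by a multiplicative set}\label{SecFilt}

In this section $S$ is a Noetherian local domain, dominated by a valuation $\nu^*$ of its quotient field with $\Gamma_{\nu^*}\subset\RR$. Let $T\subset S\setminus\{0\}$ be closed under multiplication, with $1\in T$.

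For $\lambda\in\Gamma_{\nu^*}$, let $\cF_{\lambda}$ be the ideal of $S$ generated by the elements of $T$ of value $\ge\lambda$, and let $\cF^+_{\lambda}$ be the ideal generated by those of value $>\lambda$. Then $\cF_{\lambda}\cF_{\mu}\subset\cF_{\lambda+\mu}$ and $\cF^+_{\lambda}\cF_{\mu}\subset\cF^+_{\lambda+\mu}$, so
$$
\gr_T(S)=\bigoplus_{\lambda}\cF_{\lambda}/\cF^+_{\lambda}
$$
is a graded ring. The inclusions $\cF_{\lambda}\subset\cP_{\lambda}(S)$ and $\cF^+_{\lambda}\subset\cP^+_{\lambda}(S)$ induce a graded homomorphism
$$
\pi:\gr_T(S)\rightarrow\gr_{\nu^*}(S).
$$

\begin{Lemma}\label{LemmaFilt}
If $\pi$ is injective, then it is an isomorphism, and $\cF_{\lambda}=\cP_{\lambda}(S)$ for all $\lambda$.
\end{Lemma}

\begin{proof}
Let $0\ne g\in S$. Since $m_S$ is finitely generated and $\Gamma_{\nu^*}\subset\RR$, the ideal $\cP_{\nu^*(g)}(S)$ contains a power of $m_S$, and so has finite colength. Distinct elements $\lambda\le\nu^*(g)$ of $S^S(\nu^*)$ give distinct ideals $\cP_{\lambda}(S)$ in a chain above it, so there are only finitely many of them. Now $g\in\cF_0=S$, and $g\in\cF_{\lambda}$ implies $\lambda\le\nu^*(g)$. Hence there is a largest $\lambda\in S^S(\nu^*)$ with $g\in\cF_{\lambda}$.

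We have $g\notin\cF^+_{\lambda}$. Otherwise $g$ would be a combination of finitely many elements of $T$ of value $>\lambda$, and the least of these values would contradict the choice of $\lambda$. Since $\pi$ is injective, $g\notin\cP^+_{\lambda}(S)$, and so $\lambda=\nu^*(g)$. Thus $g\in\cF_{\nu^*(g)}$ for every nonzero $g\in S$, which gives both conclusions.
\end{proof}

\section{Computation of the graded ring of $S$ from that of $R$}\label{SecMain}

We keep the assumptions of Section \ref{SecFilt} on $S$ and $\nu^*$. Let $R$ be a local subring dominated by $S$, and let $\nu$ be the restriction of $\nu^*$ to the quotient field of $R$. Suppose that we have a nonzero $x\in m_S$, a unit $\gamma_0\in S$ and a positive integer $t$ such that
\begin{enumerate}
\item[a)] $u=\gamma_0x^t$ lies in $R$, and $m_S=m_RS+xS$;
\item[b)] $\nu^*(x)$ has order $t$ in $\Gamma_{\nu^*}/\Gamma_{\nu}$;
\item[c)] $V_{\nu}/m_{\nu}$ and $S/m_S$ are linearly disjoint over $R/m_R$ in $V_{\nu^*}/m_{\nu^*}$.
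\end{enumerate}
Define graded rings
$$
B=\gr_{\nu}(R)\otimes_{R/m_R}S/m_S,\qquad A=B[Z]/(Z^t-[\gamma_0]^{-1}[u])=\bigoplus_{i=0}^{t-1}BZ^i,
$$
with $\deg Z=\nu^*(x)$. The inclusions of $\gr_{\nu}(R)$ and $S/m_S$ in $\gr_{\nu^*}(S)$, together with $Z\mapsto[x]$, define a graded homomorphism
$$
\phi:A\rightarrow\gr_{\nu^*}(S).
$$

\begin{Lemma}\label{LemmaInj}
The homomorphism $\phi$ is injective.
\end{Lemma}

\begin{proof}
It suffices to consider homogeneous elements. The degrees occurring in $BZ^i$ lie in $i\nu^*(x)+\Gamma_{\nu}$, and by b) these cosets are distinct for $0\le i<t$. So a nonzero homogeneous element of $A$ has the form $hZ^i$, with $0\ne h\in B_{\mu}$ for some $\mu\in S^R(\nu)$. Choose $a\in R$ of value $\mu$. Dividing by $a$ and taking residues gives the vertical maps of a commutative diagram
$$
\begin{CD}
\gr_{\nu}(R)_{\mu}\otimes_{R/m_R}S/m_S @>{\phi}>> \gr_{\nu^*}(S)_{\mu}\\
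@VVV @VVV\\
V_{\nu}/m_{\nu}\otimes_{R/m_R}S/m_S @>>> V_{\nu^*}/m_{\nu^*}.
\end{CD}
$$
The left map is injective, because $\gr_{\nu}(R)_{\mu}\rightarrow V_{\nu}/m_{\nu}$ is injective and we tensor over a field. The bottom map is injective by c). Hence $\phi(h)\ne0$, and $\phi(hZ^i)=\phi(h)[x]^i\ne0$ since $\gr_{\nu^*}(S)$ is a domain.
\end{proof}

\begin{Proposition}\label{PropMain}
The homomorphism $\phi$ is an isomorphism. For every $\lambda$, the ideal $\cP_{\lambda}(S)$ is generated by the products $ax^i$ of value $\ge\lambda$, with $a\in R$ and $i\ge0$.
\end{Proposition}

\begin{proof}
In Section \ref{SecFilt}, take $T=\{ax^i\mid 0\ne a\in R,\ i\ge0\}$. By a) we have $\cF_0^+=m_S$, so $\gr_T(S)$ is an algebra over $\cF_0/\cF_0^+=S/m_S$. The inclusions $\cP_{\lambda}(R)\subset\cF_{\lambda}$ and $\cP^+_{\lambda}(R)\subset\cF^+_{\lambda}$ give a homomorphism of $R/m_R$-algebras $\gr_{\nu}(R)\rightarrow\gr_T(S)$. Sending $Z$ to the class of $x$ in degree $\nu^*(x)$, and using $u=\gamma_0x^t$, we obtain a factorization of $\phi$ as
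$$
A\stackrel{\psi}{\longrightarrow}\gr_T(S)\stackrel{\pi}{\longrightarrow}\gr_{\nu^*}(S).
$$
By definition, $\cF_{\lambda}/\cF^+_{\lambda}$ is spanned over $S/m_S$ by the classes of the elements $ax^i$ of value $\lambda$. These classes are the $\psi([a]Z^i)$, so $\psi$ is surjective. As $\pi\psi$ is injective by Lemma \ref{LemmaInj}, $\psi$ is bijective and $\pi$ is injective. Both assertions now follow from Lemma \ref{LemmaFilt}.
\end{proof}

We now return to the stable extensions of the Introduction.

\begin{proof}[Proof of Theorem \ref{TheoremMain}]
We have $\Gamma_{\nu^*}\subset\QQ$, and conditions 1), 2), 3) give a), b), c) with $t=e$. So the isomorphism is that of Proposition \ref{PropMain}.

By 3), the multiplication map $V_{\nu}/m_{\nu}\otimes_{R/m_R}S/m_S\rightarrow V_{\nu^*}/m_{\nu^*}$ is injective. Its image is a domain finite over $V_{\nu}/m_{\nu}$, hence a field, and hence all of $V_{\nu^*}/m_{\nu^*}$ by 3). Thus $[S/m_S:R/m_R]=f$, and $\gr_{\nu^*}(S)\cong\bigoplus_{i=0}^{e-1}BZ^i$ is free of rank $ef$ over $\gr_{\nu}(R)$. Inverting the nonzero elements of $\gr_{\nu}(R)$ gives a domain of dimension $ef$ over the quotient field of $\gr_{\nu}(R)$. This domain is a field, so it is the quotient field of $\gr_{\nu^*}(S)$.
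\end{proof}

\begin{proof}[Proof of Corollary \ref{CorMain}]
The semigroup $S^S(\nu^*)$ is the set of degrees occurring in $\bigoplus_{i=0}^{e-1}BZ^i$, which gives the first formula. The second follows from Proposition \ref{PropMain}, since $ax^{i+e}=\gamma_0^{-1}(au)x^i$. Finally, $\gr_{\nu^*}(S)$ is generated over $S/m_S$ by $\gr_{\nu}(R)$ and $[x]$, and $[u]=[\gamma_0][x]^e$. This proves the statement on generating sequences.
\end{proof}

\end{document}
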